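\documentclass[11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem}
\usepackage[margin=3cm]{geometry}
\usepackage[linktocpage]{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\met}{\mathsf{d}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\kk}{{\underline{k}}}
\newcommand{\B}{\mathsf{b}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\ev}{\mathsf{e}}
\newcommand{\bpi}{\boldsymbol{\pi}}
\newcommand{\bG}{\boldsymbol{\Gamma}}
\newcommand{\Prob}{\mathscr{P}}
\newcommand{\DE}{\mathscr{D}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\mathop{}\!\mathrm{d}}
\newcommand{\Dp}{\frac{\mathrm{d}^+}{\mathrm{d}t}}
\newcommand{\Dz}{\frac{\mathrm{d}^+}{\mathrm{d}t}\bigg\vert_{t=0}}
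\newcommand{\RCD}{\mathrm{RCD}}
\newcommand{\CD}{\mathrm{CD}}
\newcommand{\EVI}{\mathrm{EVI}}
\newcommand{\BE}{\mathrm{BE}}
\newcommand{\GE}{\mathrm{GE}}
\newcommand{\TE}{\mathrm{TE}}
\newcommand{\PCP}{\mathrm{PCP}}
\newcommand{\LC}{\mathrm{LC}}
\newcommand{\Geo}{\mathrm{Geo}}
\newcommand{\Dom}{\mathrm{Dom}}
\newcommand{\Test}{\mathrm{TestF}}
\newcommand{\Lip}{\mathrm{Lip}}
\newcommand{\lip}{\mathrm{lip}}
\newcommand{\Cb}{\mathrm{C}_{\mathrm{b}}}
\DeclareMathOperator{\Ent}{Ent}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{Def}[thm]{Definition}

\title{Variable Ricci bounds, gradient estimates, and pathwise Brownian coupling: a short proof of their equivalence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $(X,\met,\mm)$ be an $\RCD(K,\infty)$ space and let $k\colon X\to\R$ be lower semicontinuous and bounded from below. Braun, Habermann and Sturm showed that six formulations of the bound ``$\mathrm{Ric}\geq k$'' agree: convexity of the entropy, an evolution variational inequality, Bochner inequalities, gradient estimates, transport estimates, and a pathwise coupling of Brownian motions. We give a simpler proof of their theorem, for all exponents. Convexity of the entropy follows from the contraction of the heat flow by one triangle inequality. The exponent in Bochner's inequality is removed by one perturbation of the test function. One limit of Markov chains gives the pathwise coupling together with all transport estimates. The space is not assumed to be locally compact or geodesic.
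\end{abstract}

\tableofcontents

\section{Introduction}

We fix a complete separable metric space $(X,\met)$, a locally finite Borel measure $\mm$ with full support, and a lower semicontinuous function $k\colon X\to\R$ that has a lower bound. Our standing hypothesis is that $(X,\met,\mm)$ is an $\RCD(K,\infty)$ space for some real $K$, which we take small enough to have $k\geq K$.

We write $\Prob(X)$ for the Borel probability measures, $\Prob_p(X)$ for those with finite $p$-th moment, and $W_p$ for the $p$-Kantorovich--Wasserstein distance. The constant speed minimizing geodesics $\gamma\colon[0,1]\to X$ form the set $\Geo(X)$, and we put $|\dot\gamma|:=\met(\gamma_0,\gamma_1)$ and $\ev_s(\gamma):=\gamma_s$. A \emph{$W_p$-optimal plan} from $\mu_0$ to $\mu_1$ is a measure $\bpi\in\Prob(\Geo(X))$ such that $(\ev_0,\ev_1)_\sharp\bpi$ is a $W_p$-optimal coupling of $\mu_0$ and $\mu_1$.

The purpose of this paper is to give a simpler proof of the following theorem of Braun, Habermann and Sturm \cite[Theorem 1.1]{BHS}.

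\begin{thm}\label{main}
Fix $p\in(1,\infty)$ and $q\in[1,\infty)$. Each of the following conditions implies the other five:
\begin{enumerate}[label=\textnormal{(\roman*)},itemsep=0pt]
\item the curvature-dimension condition $\CD(k,\infty)$,
\item the evolution variational inequality $\EVI(k)$,
\item the $q$-Bochner inequality $\BE_q(k,\infty)$,
\item the $q$-gradient estimate $\GE_q(k)$,
\item the $p$-transport estimate $\TE_p(k)$,
\item the pathwise coupling property $\PCP(k)$.
\end{enumerate}
When they hold, \textnormal{(iii)}, \textnormal{(iv)} and \textnormal{(v)} are true for every choice of $p,q\in[1,\infty)$.
\end{thm}

Our proof relies on the theory of \emph{constant} Ricci bounds, recalled in Section \ref{sec:prelim}, and quotes no result about variable ones. Its core consists of two cycles through an auxiliary local contraction property $\LC_p$ (Definition \ref{def:LC}):
\begin{align*}
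&\GE_1\ \Rightarrow\ \CD\ \Rightarrow\ \EVI\ \Rightarrow\ \LC_p\text{ for some }p>1\ \Rightarrow\ \GE_1,\\
&\GE_1\ \Rightarrow\ \LC_p\text{ for all }p\ \Rightarrow\ \PCP,\ \TE_p\ \Rightarrow\ \LC_p\text{ for some }p>1\ \Rightarrow\ \GE_1.
\end{align*}
The following subsections define the six conditions and compare each step with earlier work. The steps are put together at the end of Section \ref{sec:coupling}.

\subsection{Convexity of the entropy and the evolution variational inequality}

The entropy is $\Ent(\mu):=\int\rho\log\rho\dd\mm$ if $\mu=\rho\,\mm$, and $\Ent(\mu):=\infty$ if $\mu\not\ll\mm$. Let $\DE$ be the set of all $\mu\in\Prob_2(X)$ with finite entropy. For $s,t\in[0,1]$ and a plan $\bpi$, put
\[
\mathrm{g}(s,t):=\min\{s(1-t),t(1-s)\},\qquad \kappa_{\bpi}(s):=\int k(\gamma_s)\,|\dot\gamma|^2\dd\bpi(\gamma).
\]

\begin{Def}
The condition $\CD(k,\infty)$ requires that any $\mu_0,\mu_1\in\DE$ be joined by a $W_2$-optimal plan $\bpi$ whose marginals $\mu_t:=(\ev_t)_\sharp\bpi$, $t\in[0,1]$, satisfy
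\[
\Ent(\mu_t)\leq(1-t)\Ent(\mu_0)+t\Ent(\mu_1)-\int_0^1\mathrm{g}(s,t)\,\kappa_{\bpi}(s)\dd s.
\]
\end{Def}

\begin{Def}
The condition $\EVI(k)$ requires that each $\mu_0\in\Prob_2(X)$ be the $W_2$-limit, as $t\downarrow0$, of a locally absolutely continuous curve $(\mu_t)_{t>0}$ in $\DE$ with the following property. For all $t>0$ and $\nu\in\DE$, some $W_2$-optimal plan $\bpi$ from $\mu_t$ to $\nu$ satisfies
\[
\Dp\,\frac12W_2^2(\mu_t,\nu)+\int_0^1(1-s)\,\kappa_{\bpi}(s)\dd s\leq\Ent(\nu)-\Ent(\mu_t).
\]
\end{Def}

In \cite{BHS,Stu15}, $\nu$ ranges over $\Prob_2(X)$. For $\nu\notin\DE$ the right-hand side is infinite and nothing is being estimated, so we do not ask for a plan in that case.

Both notions, and their equivalence, are due to Sturm \cite{Stu15}. To reach them from a gradient estimate, \cite[Section 4]{BHS} adapts the action estimates of \cite{AGS15,Stu15}, truncates the heat flow by Gaussian tail bounds, derives a local $\EVI$, and applies a local-to-global theorem for $\CD(k,\infty)$. In Theorem \ref{thm:CD} a triangle inequality replaces all of this. The point is that $\EVI(K)$ is available from the start, and that $K$ contributes only a negligible error when the observation point is close. The idea of moving an interior point of a geodesic along the flow comes from Daneri and Savar\'e \cite{DS}; we move two points. Contraction rates are also compared with slopes of the entropy in \cite{Li,Stu21}. For a local $\EVI$ in the absence of a global bound $K$, see \cite{ANRV}.

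\subsection{Bochner inequalities}

Let $W^{1,2}$ be the domain of the Cheeger energy, $\Gamma$ its carr\'e du champ, $\Delta$ its generator, and $|\nabla f|:=\Gamma(f)^{1/2}$. An expression $|\nabla f|^{q-2}\,\Gamma(f,g)$ is understood to vanish where $|\nabla f|=0$.

\begin{Def}
The condition $\BE_q(k,\infty)$ requires that
\begin{equation}\label{BE}
\int\Big(\frac1q|\nabla f|^q\,\Delta\phi-|\nabla f|^{q-2}\,\Gamma(f,\Delta f)\,\phi\Big)\dd\mm\geq\int k\,|\nabla f|^q\,\phi\dd\mm
\end{equation}
whenever $f,\phi\in\Dom(\Delta)$ satisfy $\Delta f\in W^{1,2}$, $\phi\geq0$ and $\Gamma(f),\phi,\Delta\phi\in L^\infty$.
\end{Def}

For constant $k$, the passage from $q=2$ to $q=1$ goes back to Bakry \cite{Bak} and, in the nonsmooth case, to Savar\'e \cite{Sav}. Han \cite{Han} descends from $q>2$ to $q=2$ by an iteration, and \cite[Section 3]{BHS} adapts both arguments. We also use Bakry's quadratic perturbation of the test function, but we choose it so that the term containing $q$ vanishes. This leads from any $q$ to $q=1$ in one step (Proposition \ref{prop:pointwise}).

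\subsection{Gradient estimates}

Let $\sP_t:=\ee^{t\Delta}$. We let Brownian motion $(\PP_x,\B)$ have generator $\Delta$. The generator in \cite{BHS} is $\Delta/2$, and the time change $t\mapsto2t$ turns the definitions given there into those below. For a Borel function $V$ bounded from below, put
\begin{equation}\label{FK}
\sP_t^Vf(x):=\EE_x\Big[\ee^{-\int_0^tV(\B_r)\dd r}f(\B_t)\Big].
\end{equation}

\begin{Def}
The condition $\GE_q(k)$ requires that $|\nabla\sP_tf|^q\leq\sP_t^{qk}\big(|\nabla f|^q\big)$ $\mm$-a.e.\ for all $f\in W^{1,2}$ and $t\geq0$.
\end{Def}

Its equivalence with $\BE_q(k,\infty)$, Corollary \ref{cor:euler}, rests on the classical semigroup interpolation, as in \cite{BHS,Sav,Stu15}.

\subsection{Transport estimates}

Define $\kk\colon X\times X\to[K,\infty]$ by
\[
\kk(x,y):=\lim_{\eps\downarrow0}\,\inf\Big\{\int_0^1k(\gamma_s)\dd s:\gamma\in\Geo(X),\ \met(\gamma_0,x)\leq\eps,\ \met(\gamma_1,y)\leq\eps\Big\}.
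\]
A \emph{Brownian coupling} of $\mu_1$ and $\mu_2$ is a pair $Z=(\B^1,\B^2)$ of Brownian motions on one probability space with these initial laws. With the convention $0\cdot\infty=0$, put
\[
W_p^\kk(\mu_1,\mu_2,t):=\inf_Z\,\EE\Big[\ee^{p\int_0^t\kk(Z_r)\dd r}\,\met^p(Z_t)\Big]^{1/p},
\]
where $Z$ runs through the Brownian couplings of $\mu_1$ and $\mu_2$ on $[0,t]$.

\begin{Def}
The condition $\TE_p(k)$ requires that $t\mapsto W_p^\kk(\mu_1,\mu_2,t)$ be nonincreasing on $[0,\infty)$ for all $\mu_1,\mu_2\in\Prob_p(X)$.
\end{Def}

For constant $k$, transport and gradient estimates are linked by Kuwada's duality \cite{Kuw}. Its two halves appear here as Propositions \ref{prop:kuwada} and \ref{prop:LCtoGE}. The first of these is also in \cite[Section 5.3]{BHS}, with essentially the same proof. The remainder of \cite[Section 5]{BHS} studies minimizers, a Markov property and time derivatives of $W_p^\kk$, and uses a local-to-global theorem for Bochner's inequality. We need none of these. Since all exponents are already known to be equivalent, we can afford to lose a little in $p$, and H\"older's inequality then does the localization.

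\subsection{Pathwise coupling}

\begin{Def}
The condition $\PCP(k)$ requires that any $\mu_1,\mu_2\in\Prob(X)$ have a Brownian coupling $Z$ such that, almost surely, for all $0\leq s\leq t$,
\begin{equation}\label{PCP}
\met(Z_t)\leq\ee^{-\int_s^t\kk(Z_r)\dd r}\,\met(Z_s).
\end{equation}
\end{Def}

For constant $k$, Sturm \cite{Stu15} obtained such couplings as limits of Markov chains. In \cite[Section 6]{BHS} one starts from the transport estimates, lets $p\to\infty$, refines dyadic partitions, and concatenates, with a measurable selection after each limit. We follow Sturm's scheme, but let the exponent grow while the step size shrinks. A single limit then suffices, and the transport estimates come out as a corollary (Theorem \ref{thm:coupling}).

The argument of \cite[Section 5.3]{BHS} joins arbitrary points by geodesics. We do not know whether this is possible in every $\RCD(K,\infty)$ space, and Section \ref{sec:plans} supplies a substitute. That section can be skipped when $X$ is geodesic, for instance when it is locally compact.

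\section{Preliminaries}\label{sec:prelim}

\paragraph*{Notation}
The symbol $\mathrm{d}^+/\mathrm{d}t$ stands for the upper right derivative and $\lip(f)$ for the local Lipschitz slope. The subscripts in $\Cb$, $\Lip_{\mathrm b}$ and $\Lip_{\mathrm{bs}}$ mean ``bounded'' and ``with bounded support''. We extend $\langle\nabla f,\nabla g\rangle:=\Gamma(f,g)$ bilinearly to finite sums of gradients with Borel coefficients. Recall that $|\nabla f|\leq\lip(f)$ a.e.\ for Lipschitz $f\in W^{1,2}$.

\paragraph*{Consequences of the constant bound}
We use the following properties of $\RCD(K,\infty)$ spaces.
\begin{enumerate}[label=\alph*.,ref=\alph*]
\item\label{a} \textbf{Geodesics} \cite{AGS14,AGMR,RS}\textbf{.} $X$ is a length space, and bounded sets have finite measure. Any $\mu_0,\mu_1\in\DE$ are joined by exactly one $W_2$-optimal plan. Along it, the function $s\mapsto\Ent(\mu_s)-\frac K2s^2\,W_2^2(\mu_0,\mu_1)$ is finite and convex on $[0,1]$.

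\item\label{b} \textbf{Heat flow} \cite{AGS14,AGMR}\textbf{.} There is a semigroup $\sH_t\mu=\int\sH_t\delta_x\dd\mu(x)$ on $\Prob(X)$ such that $\sP_tf(x)=\int f\dd\sH_t\delta_x$. We always use this version of $\sP_tf$. For $t>0$ we have $\sH_t\mu\ll\mm$ and $\Lip(\sP_tf)\leq C_t\Vert f\Vert_\infty$. For $\mu\in\Prob_2(X)$, the curve $t\mapsto\sH_t\mu$ is $W_2$-continuous on $[0,\infty)$, locally Lipschitz on $(0,\infty)$, and the unique solution of $\EVI(K)$ starting at $\mu$. For $\mu,\nu\in\DE$,
\begin{equation}\label{EVIK}
\Dz\frac12W_2^2(\sH_t\mu,\nu)\leq\Ent(\nu)-\Ent(\mu)-\frac K2W_2^2(\mu,\nu).
\end{equation}

\item\label{c} \textbf{Contraction} \cite[Section 4]{Sav}\textbf{.} For $t>0$, $p\geq1$, $\mu,\nu\in\Prob(X)$ and $f\in W^{1,2}\cap\Lip_{\mathrm b}$,
\begin{equation}\label{contr}
W_p(\sH_t\mu,\sH_t\nu)\leq\ee^{-Kt}\,W_p(\mu,\nu),\qquad\lip(\sP_tf)\leq\ee^{-Kt}\,\sP_t|\nabla f|\ \text{ on }X.
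\end{equation}
Integrating the second bound along a curve and letting $t\downarrow0$, we see that every $G\in\Cb(X)$ with $|\nabla f|\leq G$ a.e.\ is an upper gradient of $f$.

\item\label{d} \textbf{Brownian motion} \cite{AGS14,AGMR}\textbf{.} For each initial law there is a Markov process with continuous paths and transition kernels $\sH_t\delta_x$. For bounded $V$, formula \eqref{FK} gives the symmetric semigroup on $L^2$ whose generator is $\Delta-V$, with domain $\Dom(\Delta)$.

\item\label{e} \textbf{Test functions} \cite[Sections 2 and 3]{Sav}\textbf{.} The set
\[
\Test:=\{f\in\Dom(\Delta)\cap L^\infty:\Gamma(f)\in L^\infty,\ \Delta f\in W^{1,2}\}
\]
is a $\sP_t$-invariant algebra which is dense in $W^{1,2}$. Its elements have Lipschitz versions, and $\Gamma(f),|\nabla f|\in W^{1,2}$ for $f\in\Test$. Semigroup mollification shows that the functions $\phi$ allowed in \eqref{BE} are dense among the nonnegative elements of $W^{1,2}$.

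\item\label{f} \textbf{The measure $\bG_2$} \cite[Lemmas 3.2 and 3.3]{Sav}\textbf{.} For $f\in\Test$ there is a finite signed measure $\bG_2(f)\geq K\,\Gamma(f)\,\mm$, not charging polar sets, such that
\[
\int\widetilde\eta\dd\bG_2(f)=-\int\Big(\frac12\Gamma(\Gamma(f),\eta)+\Gamma(f,\Delta f)\,\eta\Big)\dd\mm\quad\text{for all }\eta\in W^{1,2},
\]
where $\widetilde\eta$ is the quasi-continuous version. Its singular part is thus nonnegative. Let $\gamma_2(f)$ be the density of its absolutely continuous part and $\gamma_2(\cdot,\cdot)$ the polarization. If $f_1,f_2\in\Test$ and $\Phi$ is a polynomial with $\Phi(0)=0$, then, summing over repeated indices and evaluating the derivatives of $\Phi$ at $(f_1,f_2)$,
\begin{equation}\label{chain}
\gamma_2(\Phi(f_1,f_2))=\Phi_i\Phi_j\,\gamma_2(f_i,f_j)+2\Phi_i\Phi_{jl}\,\mathrm{H}[f_i](f_j,f_l)+\Phi_{il}\Phi_{jn}\,\Gamma(f_i,f_j)\,\Gamma(f_l,f_n).
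\end{equation}
Here $2\,\mathrm{H}[f](g,h):=\Gamma(g,\Gamma(f,h))+\Gamma(h,\Gamma(f,g))-\Gamma(f,\Gamma(g,h))$.
\end{enumerate}

\paragraph*{The Hopf--Lax semigroup}
Let $p,q\in(1,\infty)$ be dual exponents. For $f\in\Lip_{\mathrm b}$ put $Q_0f:=f$ and $Q_sf(x):=\inf_y\{f(y)+\met^p(x,y)/(ps^{p-1})\}$. Then $(s,x)\mapsto Q_sf(x)$ is Lipschitz, and for a.e.\ $s>0$ we have $\partial_sQ_sf\leq-\lip(Q_sf)^q/q$ $\mm$-a.e., see \cite[Section 3]{AGS13}. Kantorovich duality \cite[Theorem 5.10]{Vil} reads
\begin{equation}\label{dual}
\frac1pW_p^p(\mu,\nu)=\sup_f\Big(\int Q_1f\dd\nu-\int f\dd\mu\Big).
\end{equation}
It is enough to take nonpositive $f\in\Lip_{\mathrm{bs}}$. Indeed, we may subtract a constant to make $f\leq0$, and multiplying by a cutoff function then increases $Q_1f$. For such $f$, each $Q_sf$ lies in $\Lip_{\mathrm{bs}}\subset W^{1,2}$.

\paragraph*{The function $\kk$ at small times}
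By its definition, $\kk$ is lower semicontinuous, $\kk(x,x)=k(x)$, and $\kk(\gamma_0,\gamma_1)\leq\int_0^1k(\gamma_s)\dd s$ for every geodesic $\gamma$. The next lemma takes the place of heat kernel bounds.

\begin{lma}\label{lem:small}
Let $x,y\in X$.
\begin{enumerate}[label=\textnormal{(\roman*)}]
\item If $U$ is a neighborhood of $(x,y)$, then $\pi(U)\to1$ as $\varrho\downarrow0$, uniformly over all couplings $\pi$ of $\sH_t\mu$ and $\sH_t\nu$ with $t\leq\varrho$, $W_1(\mu,\delta_x)<\varrho$ and $W_1(\nu,\delta_y)<\varrho$.
\item Given $a>0$ and $L<\kk(x,y)$, there is $\varrho>0$ such that, for $0<t\leq\varrho$, every Brownian coupling $Z$ started at a point of $B_\varrho(x)\times B_\varrho(y)$ satisfies
\[
\EE\Big[\ee^{-a\int_0^t\kk(Z_r)\dd r}\Big]\leq\frac1t\int_0^t\EE\big[\ee^{-at\,\kk(Z_r)}\big]\dd r\leq\ee^{-aLt}.
\]
\end{enumerate}
\end{lma}

\begin{proof}
By \eqref{contr}, $W_1(\sH_t\mu,\delta_x)\leq\ee^{-Kt}\varrho+W_1(\sH_t\delta_x,\delta_x)$, which tends to $0$. The same holds for $\nu$, and (i) follows from Markov's inequality.

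The first inequality in (ii) is Jensen's. For the second we may assume $K<L<L'<\kk(x,y)$. By (i), the number $\eps:=\sup_{r\leq t}\PP[\kk(Z_r)\leq L']$ tends to $0$ uniformly as $\varrho\downarrow0$. The middle term is at most
\[
\ee^{-aL't}+\eps\big(\ee^{-aKt}-\ee^{-aL't}\big)=1-a\big(L'-\eps(L'-K)\big)t+\mathrm{O}(t^2),
\]
which is at most $\ee^{-aLt}$ once $\varrho$ is small.
\end{proof}

\section{Bochner's inequality and gradient estimates for all exponents}\label{sec:euler}

In the proofs of this section we assume that $k$ is bounded. This is no loss, because each hypothesis passes from $k$ to $\min\{k,n\}$ and each conclusion survives the limit $n\to\infty$. We shall twice use the following consequence of Young's inequality: for $f,g\in W^{1,2}$ and $q\geq1$,
\begin{equation}\label{convex}
|\nabla g|^q-|\nabla f|^q\geq q\,|\nabla f|^{q-2}\,\Gamma(f,g-f)\quad\mm\text{-a.e.}
\end{equation}

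\subsection{From gradient estimates to Bochner's inequality}

\begin{lma}\label{lem:diff}
Let $q\in[1,\infty)$, and let $f$ be as in \eqref{BE}. Put $g:=|\nabla f|^q$, and assume one of the following.
\begin{enumerate}[label=\textnormal{(\roman*)}]
\item $|\nabla\sP_tf|^q\leq\sP_t^{qk}g$ a.e.\ for all $t>0$.
\item $|\nabla\sP_tf|^q\leq\theta_t^q\,\sP_tg$ a.e.\ for all $t>0$, where the Borel functions $\theta_t$ satisfy $0\leq\theta_t\leq\ee^{-Kt}$ and $\limsup_{t\downarrow0}(\theta_t-1)/t\leq-k$ pointwise.
\end{enumerate}
Then \eqref{BE} holds for $f$ and all admissible $\phi$.
\end{lma}

\begin{proof}
We have $g\in L^2$, and $(\sP_tf-f)/t\to\Delta f$ in $W^{1,2}$. Thus \eqref{convex} gives
\[
q\int|\nabla f|^{q-2}\,\Gamma(f,\Delta f)\,\phi\dd\mm\leq\liminf_{t\downarrow0}\frac1t\int\big(|\nabla\sP_tf|^q-g\big)\,\phi\dd\mm.
\]
In case (i), the quotient on the right is at most $\frac1t\int g\,(\sP_t^{qk}\phi-\phi)\dd\mm$. In case (ii), it is at most
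\[
\frac1t\int g\,(\sP_t\phi-\phi)\dd\mm+\int\beta_t\,\phi\,\sP_tg\dd\mm,\qquad\beta_t:=\max\{(\theta_t^q-1)/t,\,-qk\}.
\]
Here $\beta_t\to-qk$ boundedly and $\phi\,\sP_tg\to\phi g$ in $L^1$. So both bounds tend to $\int g\,(\Delta\phi-qk\phi)\dd\mm$.
\end{proof}

\subsection{Removing the exponent}

\begin{prop}\label{prop:pointwise}
Suppose that, for some $q\in[1,\infty)$, \eqref{BE} holds for all $f\in\Test$ and all admissible $\phi$. Then every $f\in\Test$ satisfies
\begin{equation}\label{pointwise}
\gamma_2(f)\geq\Gamma(|\nabla f|)+k\,\Gamma(f)\quad\mm\text{-a.e.}
\end{equation}
\end{prop}

\begin{proof}
Put $u:=\Gamma(f)$. We first bring the hypothesis into pointwise form. After an integration by parts, \eqref{BE} extends by property \ref{e} to all nonnegative $\phi\in W^{1,2}$. Take $\phi:=u^{1-q/2}\eta$ with $\eta:=\psi\,\chi(u)$, where $\psi\in\Lip_{\mathrm{bs}}$ and $\chi\in\mathrm{C}_{\mathrm c}^\infty((0,\infty))$ are nonnegative. The chain rule gives
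\[
\int\widetilde\eta\dd\bG_2(f)+\int\eta\,\Big(\frac{q-2}{4}\,\frac{\Gamma(u)}{u}-ku\Big)\dd\mm\geq0.
\]
For fixed $\chi$, the left-hand side is the integral of $\psi$ against a finite signed measure. That measure is therefore nonnegative, and so is its absolutely continuous part. As $\chi$ is arbitrary and $\Gamma(u)=0$ a.e.\ on $\{u=0\}$, every $f\in\Test$ satisfies
\begin{equation}\label{qpointwise}
\Gamma(f)\,\gamma_2(f)+\frac{q-2}{4}\,\Gamma(\Gamma(f))\geq k\,\Gamma(f)^2\quad\mm\text{-a.e.}
\end{equation}

Now let $h\in\Test$ and $a,b\in\R$, and apply \eqref{qpointwise} to the test function
\[
F:=f+(f-a)(h-b)-ab.
\]
By \eqref{chain} and the Leibniz rule, both sides are polynomials in $(a,b)$ with measurable coefficients. So at almost every $x$ the inequality holds for all rational $(a,b)$, hence for all real ones, and we may choose $a=f(x)$ and $b=h(x)$. With this choice $\Phi_1=\Phi_{12}=1$ and $\Phi_2=\Phi_{11}=\Phi_{22}=0$ at $x$. Since $2\,\mathrm{H}[f](f,h)=\Gamma(u,h)$, we obtain
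\begin{align*}
\Gamma(F)&=u,\\
\nabla\Gamma(F)&=\nabla u+2u\,\nabla h+2\,\Gamma(f,h)\,\nabla f=:V,\\
\gamma_2(F)&=\gamma_2(f)+2\,\Gamma(u,h)+2u\,\Gamma(h)+2\,\Gamma(f,h)^2=\gamma_2(f)+\Gamma(u,h)+\langle V,\nabla h\rangle.
\end{align*}
Consequently,
\begin{equation}\label{perturbed}
\gamma_2(f)+\Gamma(u,h)+\langle V,\nabla h\rangle+\frac{q-2}{4u}\,|V|^2\geq ku\quad\text{a.e.\ on }\{u>0\}.
\end{equation}
This involves $h$ only through $\nabla h$, so by density it holds for all $h\in W^{1,2}$. We take $h=\alpha u+\beta f$. As before, the constants $\alpha$ and $\beta$ may be chosen separately at almost every point. The choice
\[
\alpha=-\frac1{2u},\qquad\beta=\frac{\Gamma(u,f)}{4u^2}
\]
gives $\Gamma(f,h)=-\Gamma(u,f)/(4u)$ and hence $V=0$. Moreover, by Cauchy--Schwarz,
\[
\Gamma(u,h)=-\frac{\Gamma(u)}{2u}+\frac{\Gamma(u,f)^2}{4u^2}\leq-\frac{\Gamma(u)}{4u}=-\Gamma(|\nabla f|).
\]
Thus \eqref{perturbed} yields \eqref{pointwise} on $\{u>0\}$. On $\{u=0\}$ the claim reduces to $\gamma_2(f)\geq0$, which is part of property \ref{f}.
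\end{proof}

\begin{thm}\label{thm:GE1}
The hypothesis of Proposition \ref{prop:pointwise} implies $\GE_1(k)$.
\end{thm}

\begin{proof}
Let $f\in\Test$ and $0\leq\phi\in\Dom(\Delta)\cap L^\infty$. Put $v:=|\nabla f|$, $v_\eps:=(v^2+\eps)^{1/2}$ and $\eta:=\phi/v_\eps$. By \eqref{pointwise} and property \ref{f},
\[
\int\eta\,\big(\Gamma(v)+kv^2\big)\dd\mm\leq\int\widetilde\eta\dd\bG_2(f)=\int\big(\eta\,\Gamma(v_\eps)-\Gamma(v_\eps,\phi)-\eta\,\Gamma(f,\Delta f)\big)\dd\mm.
\]
Here $\nabla v_\eps=(v/v_\eps)\nabla v$, so that $\Gamma(v_\eps)\leq\Gamma(v)$. We drop these two terms and let $\eps\downarrow0$ to get
\begin{equation}\label{BE1}
\int|\nabla f|\,(\Delta-k)\phi\dd\mm-\int|\nabla f|^{-1}\,\Gamma(f,\Delta f)\,\phi\dd\mm\geq0.
\end{equation}

Fix $t>0$, and put $f_s:=\sP_{t-s}f$ and $\phi_s:=\sP_s^k\phi$ for $s\in[0,t]$. These curves are continuously differentiable in $W^{1,2}$ and in $L^2$, respectively. By \eqref{convex}, the lower right derivative of the continuous function $s\mapsto\int|\nabla f_s|\,\phi_s\dd\mm$ is at least the left-hand side of \eqref{BE1} for the pair $(f_s,\phi_s)$. This function is therefore nondecreasing, and its values at $0$ and $t$ give
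\[
\int|\nabla\sP_tf|\,\phi\dd\mm\leq\int\big(\sP_t^k|\nabla f|\big)\,\phi\dd\mm.
\]
The claim follows because $\phi$ is arbitrary and $\Test$ is dense in $W^{1,2}$.
\end{proof}

\begin{cor}\label{cor:euler}
For every $q\in[1,\infty)$, the conditions $\GE_1(k)$, $\GE_q(k)$ and $\BE_q(k,\infty)$ are equivalent.
\end{cor}

\begin{proof}
The first implies the second by Jensen's inequality in \eqref{FK}. The second implies the third by Lemma \ref{lem:diff}, and the third implies the first by Theorem \ref{thm:GE1}.
\end{proof}

\section{From the gradient estimate to CD and EVI}\label{sec:lagrange}

\subsection{A differential transport estimate}

\begin{prop}\label{prop:kuwada}
Assume $\GE_1(k)$, and let $p\in(1,\infty)$. If $W_p(\mu,\nu)<\infty$ and $\bpi$ is a $W_p$-optimal plan from $\mu$ to $\nu$, then
\[
\Dz W_p^p(\sH_t\mu,\sH_t\nu)\leq-p\int_0^1\!\!\int k(\gamma_s)\,|\dot\gamma|^p\dd\bpi(\gamma)\dd s.
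\]
\end{prop}

\begin{proof}
For $t>0$ put $\alpha_t:=\frac1t\int_0^t\sP_r(\ee^{-ptk})\dd r$. This function is continuous by property \ref{b}, and it is bounded by $\ee^{-pKt}$. Lemma \ref{lem:small}(ii), applied with $\B^1=\B^2$, shows that $\limsup_{t\downarrow0}(\alpha_t-1)/t\leq-pk$ pointwise.

Let $q$ be dual to $p$. Given a nonpositive $f\in\Lip_{\mathrm{bs}}$, put $f_s:=Q_sf$ and $G_s:=\sP_t(\lip(f_s)^q)$. By $\GE_1(k)$ and the inequalities of H\"older and Jensen in \eqref{FK},
\[
|\nabla\sP_tf_s|\leq\alpha_t^{1/p}\,G_s^{1/q}\quad\mm\text{-a.e.}
\]
The right-hand side is bounded and continuous, so it is an upper gradient of $\sP_tf_s$ by property \ref{c}. For a geodesic $\gamma$, the function $\Psi(s):=\sP_tf_s(\gamma_s)$ is Lipschitz. Since $\Vert f_{s+h}-f_s\Vert_\infty=\mathrm{O}(h)$, property \ref{b} gives
\[
\Psi(s+h)-\Psi(s)=\sP_tf_s(\gamma_{s+h})-\sP_tf_s(\gamma_s)+\sP_t(f_{s+h}-f_s)(\gamma_s)+\mathrm{O}(h^2).
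\]
Hence, by the Hamilton--Jacobi inequality and Young's inequality, for a.e.\ $s$,
\[
\Psi'(s)\leq|\dot\gamma|\,\alpha_t(\gamma_s)^{1/p}\,G_s(\gamma_s)^{1/q}-\frac1qG_s(\gamma_s)\leq\frac1p\,|\dot\gamma|^p\,\alpha_t(\gamma_s).
\]
We integrate over $s$ and $\gamma$ and take the supremum over $f$. By \eqref{dual},
\[
W_p^p(\sH_t\mu,\sH_t\nu)-W_p^p(\mu,\nu)\leq\int_0^1\!\!\int\big(\alpha_t(\gamma_s)-1\big)\,|\dot\gamma|^p\dd\bpi(\gamma)\dd s.
\]
Now divide by $t$ and apply Fatou's lemma.
\end{proof}

\subsection{Convexity from the triangle inequality}

Let $\bpi$ be the $W_2$-optimal plan between two measures $\mu_0,\mu_1\in\DE$. Write
\[
W:=W_2(\mu_0,\mu_1),\qquad\mu_s:=(\ev_s)_\sharp\bpi,\qquad E(s):=\Ent(\mu_s),\qquad\kappa:=\kappa_{\bpi}.
\]
We may suppose $W>0$. Otherwise the $\CD$ inequality is trivial and the $\EVI$ is contained in \eqref{EVIK}. For $a\neq b$ in $[0,1]$, \eqref{EVIK} says that
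\begin{equation}\label{slope}
W\,\Dz W_2(\sH_t\mu_a,\mu_b)\leq\frac{E(b)-E(a)}{|b-a|}-\frac K2\,|b-a|\,W^2.
\end{equation}

\begin{thm}\label{thm:CD}
$\GE_1(k)$ implies $\CD(k,\infty)$.
\end{thm}

\begin{proof}
Let $0<a<b<1$. Proposition \ref{prop:kuwada}, applied to the part of $\bpi$ between the times $a$ and $b$, gives
\begin{equation}\label{middle}
W\,\Dz W_2(\sH_t\mu_a,\sH_t\mu_b)\leq-\int_a^b\kappa(s)\dd s.
\end{equation}
For small $\eps>0$, the triangle inequality
\[
W_2(\mu_{a-\eps},\mu_{b+\eps})\leq W_2(\mu_{a-\eps},\sH_t\mu_a)+W_2(\sH_t\mu_a,\sH_t\mu_b)+W_2(\sH_t\mu_b,\mu_{b+\eps})
\]
is an equality at $t=0$. So the upper derivatives of the three terms on the right have a nonnegative sum. By \eqref{slope} and \eqref{middle},
\[
\int_a^b\kappa(s)\dd s\leq\frac{E(b+\eps)-E(b)}{\eps}-\frac{E(a)-E(a-\eps)}{\eps}-K\eps W^2.
\]
The function $E$ is semiconvex by property \ref{a}. Letting $\eps\downarrow0$, we find that its second derivative, a Radon measure on $(0,1)$, satisfies $E''([a,b])\geq\int_a^b\kappa\dd s$. Thus $E''\geq\kappa\dd s$. Semiconvexity also gives $E(0+)\leq E(0)$ and $E(1-)\leq E(1)$, and so, for $t\in(0,1)$,
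\[
(1-t)E(0)+tE(1)-E(t)\geq\int_{(0,1)}\mathrm{g}(s,t)\,E''(\mathrm{d}s)\geq\int_0^1\mathrm{g}(s,t)\,\kappa(s)\dd s.\qedhere
\]
\end{proof}

\begin{prop}\label{prop:EVI}
$\CD(k,\infty)$ implies $\EVI(k)$.
\end{prop}

\begin{proof}
The inequality $W_2(\sH_t\mu_0,\mu_1)\leq W_2(\sH_t\mu_0,\mu_\eps)+(1-\eps)W$ is an equality at $t=0$. Hence \eqref{slope} and $\CD(k,\infty)$ give
\begin{align*}
\Dz\frac12W_2^2(\sH_t\mu_0,\mu_1)&\leq\frac{E(\eps)-E(0)}{\eps}-\frac K2\eps W^2\\
&\leq E(1)-E(0)-\int_0^1\frac{\mathrm{g}(s,\eps)}{\eps}\,\kappa(s)\dd s-\frac K2\eps W^2.
\end{align*}
As $\eps\downarrow0$, the weight $\mathrm{g}(s,\eps)/\eps$ increases to $1-s$, and $\kappa$ is bounded from below. This proves the required inequality at time $0$. By the semigroup property, it holds along the heat flow at all positive times.
\end{proof}

\section{From transport estimates back to gradient estimates}\label{sec:LC}

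\begin{Def}\label{def:LC}
The \emph{local contraction property} $\LC_p(k)$ requires that for all $x,y\in X$ and $L<\kk(x,y)$ there be $\varrho>0$ such that
\[
W_p(\sH_t\delta_{x'},\sH_t\delta_{y'})\leq\ee^{-Lt}\,\met(x',y')\quad\text{for all }t\leq\varrho,\ x'\in B_\varrho(x),\ y'\in B_\varrho(y).
\]
\end{Def}

\subsection{Three sources of local contraction}

We first integrate a differential transport estimate. The difficulty is that, when $x'$ and $y'$ are very close, the transport cost might be carried by a little mass far from $(x,y)$. In that event a Wasserstein distance with smaller exponent has already dropped enough.

\begin{lma}\label{lem:local}
Let $1\leq p<r<\infty$, $x,y\in X$ and $L<\kk(x,y)$. There is $\varrho>0$ with the following property. Suppose that $W_1(\mu,\delta_x)<\varrho$, $W_1(\nu,\delta_y)<\varrho$ and $w:=W_r(\mu,\nu)<\infty$, and that for a.e.\ $s>0$ some $W_r$-optimal coupling $\pi_s$ of $\sH_s\mu$ and $\sH_s\nu$ satisfies
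\begin{equation}\label{DTE}
\frac{\mathrm{d}}{\mathrm{d}s}W_r^r(\sH_s\mu,\sH_s\nu)\leq-r\int\kk\,\met^r\dd\pi_s.
\end{equation}
Then $W_p(\sH_t\mu,\sH_t\nu)\leq\ee^{-Lt}\,w$ for all $t\leq\varrho$.
\end{lma}

\begin{proof}
Choose $L'\in(L,\kk(x,y))$ and put $U:=\{\kk>L'\}$. Below, $\mathrm{o}(1)$ denotes quantities that tend to $0$ with $\varrho$, uniformly in $\mu$, $\nu$ and $s\leq t\leq\varrho$.

Suppose that the conclusion fails at time $t$. Then \eqref{contr}, used on $[s,t]$ and on $[0,s]$, gives
\[
\Vert\met\Vert_{L^p(\pi_s)}\geq W_p(\sH_s\mu,\sH_s\nu)\geq(1-\mathrm{o}(1))\,w,\qquad\Vert\met\Vert_{L^r(\pi_s)}\leq(1+\mathrm{o}(1))\,w.
\]
By H\"older's inequality,
\[
\Vert\met\Vert_{L^p(\pi_s)}\leq\Vert\met\,\mathbf{1}_U\Vert_{L^r(\pi_s)}+\pi_s(U^{\mathrm c})^{1/p-1/r}\,\Vert\met\Vert_{L^r(\pi_s)},
\]
and $\pi_s(U^{\mathrm c})=\mathrm{o}(1)$ by Lemma \ref{lem:small}(i). It follows that $\int_U\met^r\dd\pi_s=(1+\mathrm{o}(1))\,w^r$ and $\int_{U^{\mathrm c}}\met^r\dd\pi_s=\mathrm{o}(1)\,w^r$. Hence $\int\kk\,\met^r\dd\pi_s\geq(L'-\mathrm{o}(1))\,w^r$.

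The function $F(s):=W_r^r(\sH_s\mu,\sH_s\nu)$ satisfies $F(t)\leq F(0)+\int_0^tF'\dd s$, because $\ee^{rKs}F(s)$ is nonincreasing. So, for small $\varrho$,
\[
W_p^r(\sH_t\mu,\sH_t\nu)\leq F(t)\leq\big(1-r(L'-\mathrm{o}(1))\,t\big)\,w^r\leq\ee^{-rLt}\,w^r,
\]
which is a contradiction.
\end{proof}

\begin{prop}\label{prop:LC}
Let $p\in[1,\infty)$. Each of the following assumptions implies $\LC_p(k)$:
\begin{enumerate}[label=\textnormal{(\roman*)},itemsep=0pt]
\item $\GE_1(k)$,
\item $\EVI(k)$, provided that $p<2$,
\item $\PCP(k)$, or $\TE_r(k)$ for some $r>p$.
\end{enumerate}
\end{prop}

\begin{proof}
(i) Fix $r>p$ and $s>0$. There is a $W_r$-optimal plan from $\sH_s\delta_{x'}$ to $\sH_s\delta_{y'}$. If $X$ is geodesic, one lifts an optimal coupling by a measurable choice of geodesics; the general case is Lemma \ref{lem:plans}. Proposition \ref{prop:kuwada} now gives \eqref{DTE} for $\mu=\delta_{x'}$ and $\nu=\delta_{y'}$, and Lemma \ref{lem:local} applies.

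(ii) Since $k\geq K$, the curves in $\EVI(k)$ are the heat flow. As in \cite{Ket}, we add the inequalities for two such curves. The function
\[
\Phi(s,t):=\tfrac12W_2^2(\sH_s\delta_{x'},\sH_t\delta_{y'})
\]
is locally Lipschitz on $(0,\infty)^2$. Consider a point where it is differentiable, and let $\bpi$ be the unique $W_2$-optimal plan from $\sH_s\delta_{x'}$ to $\sH_t\delta_{y'}$. Then $\EVI(k)$ bounds $\partial_s\Phi$ in terms of $\bpi$, and $\partial_t\Phi$ in terms of its time reversal. In the sum the entropies cancel and the weights add up to $1$, so that
\[
\partial_s\Phi+\partial_t\Phi\leq-\int_0^1\kappa_{\bpi}(\sigma)\dd\sigma\leq-\int\kk\,\met^2\dd(\ev_0,\ev_1)_\sharp\bpi.
\]
By the theorems of Rademacher and Fubini, for a.e.\ $\tau>0$ the pair $\mu=\sH_\tau\delta_{x'}$, $\nu=\delta_{y'}$ therefore satisfies \eqref{DTE} with $r=2$. Apply Lemma \ref{lem:local} and let $\tau\downarrow0$.

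(iii) Under either assumption, $W_r^\kk(\delta_{x'},\delta_{y'},t)\leq\met(x',y')$ for some $r>p$. Put $1/a:=1/p-1/r$. For any Brownian coupling $Z$ of $\delta_{x'}$ and $\delta_{y'}$ with finite cost, H\"older's inequality gives
\[
W_p(\sH_t\delta_{x'},\sH_t\delta_{y'})\leq\EE\Big[\ee^{r\int_0^t\kk(Z_s)\dd s}\,\met^r(Z_t)\Big]^{1/r}\;\EE\Big[\ee^{-a\int_0^t\kk(Z_s)\dd s}\Big]^{1/a}.
\]
With $\varrho$ from Lemma \ref{lem:small}(ii), the last factor is at most $\ee^{-Lt}$. Now take the infimum over $Z$.
\end{proof}

\subsection{From local contraction to the gradient estimate}

\begin{prop}\label{prop:LCtoGE}
If $\LC_p(k)$ holds for some $p\in(1,\infty)$, then $\GE_1(k)$ holds.
\end{prop}

\begin{proof}
Let $q$ be dual to $p$, and put
\[
\theta_t(x):=\sup\Big\{\frac{W_p(\sH_t\delta_x,\sH_t\delta_y)}{\met(x,y)}:0<\met(x,y)<t\Big\}.
\]
By \eqref{contr}, $\theta_t$ is lower semicontinuous and bounded by $\ee^{-Kt}$. By $\LC_p(k)$ at the point $(x,x)$, we have $\limsup_{t\downarrow0}(\theta_t(x)-1)/t\leq-k(x)$.

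Let $f\in\Test$ and $\eps>0$. The function $g:=\sP_\eps f$ satisfies $\lip(g)\leq G$, where $G:=\ee^{-K\eps}\,\sP_\eps|\nabla f|$ is bounded and Lipschitz. As $X$ is a length space,
\[
|g(x')-g(y')|\leq\met(x',y')\,\big(G(x')+\omega(\met(x',y'))\big),\qquad\omega(s):=\min\{2s\,\Lip(G),\,\sup G\}.
\]
Integrate this against a $W_p$-optimal coupling $\pi$ of $\sH_t\delta_x$ and $\sH_t\delta_y$. For $\met(x,y)<t$, H\"older's inequality yields
\[
|\sP_tg(x)-\sP_tg(y)|\leq\theta_t(x)\,\met(x,y)\,\Big(\sP_t(G^q)(x)^{1/q}+\Vert\omega(\met)\Vert_{L^q(\pi)}\Big).
\]
As $y\to x$, we have $\Vert\met\Vert_{L^p(\pi)}\to0$, so the last norm tends to $0$. Therefore, a.e.,
\[
|\nabla\sP_{t+\eps}f|^q\leq\lip(\sP_tg)^q\leq\theta_t^q\,\sP_t(G^q)\leq\theta_t^q\,\ee^{-qK\eps}\,\sP_{t+\eps}\big(|\nabla f|^q\big).
\]
Letting $\eps\downarrow0$ gives assumption (ii) of Lemma \ref{lem:diff}. So \eqref{BE} holds for all $f\in\Test$, and Theorem \ref{thm:GE1} applies.
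\end{proof}

\section{Construction of the pathwise coupling}\label{sec:coupling}

\begin{thm}\label{thm:coupling}
Assume $\LC_p(k)$ for all $p\in[1,\infty)$, and let $T\geq0$. Every Brownian coupling on $[0,T]$ extends, in law, to a Brownian coupling $Z$ on $[0,\infty)$ which almost surely satisfies \eqref{PCP} for all $T\leq s\leq t$.
\end{thm}

\begin{proof}
Let $Z$ be the canonical process on $\mathrm{C}([0,\infty);X\times X)$, and let $\mathscr{C}$ be the set of laws of all Brownian couplings that extend the given one. This set is closed, and it is tight because its two marginals are fixed. So there are compact sets $C_n\subset X\times X$ such that, under every law in $\mathscr{C}$, the path $Z|_{[0,n]}$ stays in $C_n$ with probability at least $1-1/n$.

Choose $\ell_n\in\Cb(X\times X)$ with $\ell_n<\kk$ and $\ell_n\uparrow\kk$. By $\LC_n(k)$ and a finite covering of $C_n$, there is a negative power of two $h_n\leq2^{-n}$ such that
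\begin{equation}\label{step}
W_n(\sH_{h_n}\delta_x,\sH_{h_n}\delta_y)\leq\ee^{-h_n\ell_n(x,y)}\,\met(x,y)\quad\text{for all }(x,y)\in C_n.
\end{equation}
Select $W_n$-optimal couplings of $\sH_{h_n}\delta_x$ and $\sH_{h_n}\delta_y$ measurably in $(x,y)\in X\times X$, see \cite[Corollary 5.22]{Vil}. Continue the given coupling at the grid times $T+jh_n$, $j\geq1$, as the Markov chain with these transition kernels. Each component then has the law of a Brownian motion observed on $[0,T]$ and at the grid times. Fill in each path according to the conditional law of Brownian motion given these observations. This defines $\PP_n\in\mathscr{C}$. Let $\PP\in\mathscr{C}$ be a weak limit point of $(\PP_n)$.

Fix an index $i$, a number $\eps>0$, and $T\leq s<t$ with $s-T$ and $t-T$ dyadic. For large $n$, both $s$ and $t$ are grid times, and $n\geq\max\{i,t\}$. Let $S_n$ be the left Riemann sum of $S:=\int_s^t\ell_i(Z_r)\dd r$ on the grid. Let $A_n$ be the event that $Z_r\in C_n$ at all grid times $r\in[s,t)$. Successive conditioning and \eqref{step} give
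\[
\EE_n\big[\mathbf{1}_{A_n}\,\ee^{nS_n}\,\met^n(Z_t)\bigm|Z_s\big]\leq\met^n(Z_s).
\]
By the conditional Markov inequality,
\[
\PP_n\big[\ee^{S_n}\,\met(Z_t)>\ee^{\eps}\,\met(Z_s)\big]\leq\ee^{-n\eps}+1/n.
\]
Since $S_n\to S$ uniformly on compact sets of paths and $\mathscr{C}$ is tight, the $\PP_n$-measure of the open set $\{\ee^S\,\met(Z_t)>\ee^{2\eps}\,\met(Z_s)\}$ tends to $0$. This set is thus $\PP$-negligible.

Let $\eps\downarrow0$ and use the continuity of paths. We find that, $\PP$-a.s., \eqref{PCP} holds with $\ell_i$ in place of $\kk$, for all $i$ and all $T\leq s\leq t$. Monotone convergence as $i\to\infty$ finishes the proof.
\end{proof}

\begin{cor}\label{cor:TE}
$\GE_1(k)$ implies $\PCP(k)$, as well as $\TE_p(k)$ for every $p\in[1,\infty)$.
\end{cor}

\begin{proof}
Theorem \ref{thm:coupling} applies by Proposition \ref{prop:LC}(i), and its case $T=0$ gives $\PCP(k)$. For $T\leq t$, it extends any Brownian coupling on $[0,T]$ in such a way that, almost surely,
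\[
\ee^{\int_0^t\kk(Z_r)\dd r}\,\met(Z_t)\leq\ee^{\int_0^T\kk(Z_r)\dd r}\,\met(Z_T).
\]
Hence $W_p^\kk(\mu_1,\mu_2,t)\leq W_p^\kk(\mu_1,\mu_2,T)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Corollary \ref{cor:euler}, each of (iii) and (iv), with any $q\in[1,\infty)$, is equivalent to $\GE_1(k)$. This condition implies (i) by Theorem \ref{thm:CD}, and (i) implies (ii) by Proposition \ref{prop:EVI}. By Corollary \ref{cor:TE}, $\GE_1(k)$ also implies (vi), and (v) for all $p\in[1,\infty)$. Conversely, each of (ii), (vi), and (v) with $p>1$ gives $\LC_{p'}(k)$ for some $p'>1$ by Proposition \ref{prop:LC}, and hence $\GE_1(k)$ by Proposition \ref{prop:LCtoGE}.
\end{proof}

\section{Optimal plans in spaces that need not be geodesic}\label{sec:plans}

It remains to provide the plans used in Proposition \ref{prop:LC}(i) when $X$ is only a length space. We cut a $W_p$-optimal coupling into pieces that are almost $W_2$-optimal and apply property \ref{a} to each. Decompositions along level sets of Kantorovich potentials were used for finite-dimensional spaces in \cite{CM,ACMCS}, and the density bound below is proved as in \cite{AGS14}.

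\begin{lma}\label{lem:plans}
Let $p\in(1,\infty)$, and let $\mu,\nu\ll\mm$ satisfy $W_p(\mu,\nu)<\infty$. Then there is a $W_p$-optimal plan from $\mu$ to $\nu$.
\end{lma}

\begin{proof}
Let $\pi$ be a $W_p$-optimal coupling. Every restriction of $\pi$ is optimal for its own marginals, and the part on the diagonal is carried by constant geodesics. After splitting the rest into countably many parts, we may assume that $\mu,\nu\leq C\mm$ are concentrated on closed bounded sets $A$ and $B$, with $0<r\leq\met\leq R$ on $A\times B$. By \cite[Theorem 5.10]{Vil} there are bounded Borel functions $\varphi$ on $A$ and $\psi$ on $B$ such that
\[
D(x,y):=\met^p(x,y)-\varphi(x)-\psi(y)
\]
is nonnegative on $A\times B$ and vanishes $\pi$-a.e.

For small $\eps>0$, put $A_i:=\{\lfloor\varphi/\eps\rfloor=i\}$ and $B_j:=\{\lfloor\psi/\eps\rfloor=j\}$. Let $\pi_{ij}$ run through the nonzero restrictions of $\pi$ to the cells $A_i\times B_j$. Let $\bpi_{ij}$ be the $W_2$-optimal plan between the marginals of $\pi_{ij}$, with the same total mass, and put $\bpi^\eps:=\sum\bpi_{ij}$. All constants below are independent of $\eps$, $i$ and $j$.

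\emph{Step 1: $\bpi^\eps$ is optimal up to $\mathrm{O}(\eps^2)$.} On the cell of $\pi_{ij}$, the function $\sigma:=\varphi(x)+\psi(y)$ varies by at most $2\eps$ and takes values in $[r^p/2,R^p]$. Therefore
\[
\met^2-\sigma^{2/p}=(\sigma+D)^{2/p}-\sigma^{2/p}\geq cD
\]
for some $c>0$. Up to an error $\mathrm{O}(\eps^2)$, the function $\sigma^{2/p}$ is affine in $\sigma$ on the cell, and the integral of an affine function of $\sigma$ depends only on the marginals. Now $\met^2-\sigma^{2/p}$ vanishes $\pi_{ij}$-a.e., and passing from $\pi_{ij}$ to $\bpi_{ij}$ does not increase the integral of $\met^2$. Summing over the cells, we get
\begin{equation}\label{deficit}
\int|\dot\gamma|^p\dd\bpi^\eps-W_p^p(\mu,\nu)=\int D(\gamma_0,\gamma_1)\dd\bpi^\eps=\mathrm{O}(\eps^2).
\end{equation}

\emph{Step 2: $(\ev_s)_\sharp\bpi_{ij}\leq C'\mm$ for $s\in(0,1)$.} Suppose that $\bpi_{ij}$ gives mass $\theta>0$ to $\{\gamma_s\in E\}$. Its normalized restriction to this set is a $W_2$-optimal plan whose endpoints have densities at most $C/\theta$, and whose marginal at time $s$ is concentrated on $E$. Property \ref{a} yields $-\log\mm(E)\leq\log(C/\theta)+|K|R^2/8$, that is, $\theta\leq C'\mm(E)$.

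\emph{Step 3: few cells overlap.} Fix $s\in(0,1)$ and $M>0$, and call a geodesic from $A$ to $B$ \emph{good} if $D(\gamma_0,\gamma_1)\leq M\eps^2$. Let $\gamma$ and $\gamma'$ be good, with lengths $\lambda$ and $\lambda'$, and suppose $\gamma_s=\gamma_s'$. Since $D(\gamma_0,\gamma_1')\geq0$,
\begin{equation}\label{cross}
\psi(\gamma_1')-\psi(\gamma_1)\leq\big(s\lambda+(1-s)\lambda'\big)^p-\lambda^p+M\eps^2.
\end{equation}
Add the same inequality with $\gamma$ and $\gamma'$ exchanged. The uniform convexity of $\lambda\mapsto\lambda^p$ on $[r,R]$ then gives $|\lambda-\lambda'|=\mathrm{O}(\eps)$, with a constant depending on $s$ and $M$. By \eqref{cross}, also $|\psi(\gamma_1)-\psi(\gamma_1')|=\mathrm{O}(\eps)$, and by goodness $|\varphi(\gamma_0)-\varphi(\gamma_0')|=\mathrm{O}(\eps)$. So the good geodesics that pass through a given point at time $s$ come from at most $N=N(s,M)$ cells.

\emph{Step 4: compactness.} By Steps 2 and 3, the good geodesics contribute to $(\ev_s)_\sharp\bpi^\eps$ at most $NC'$ times the restriction of $\mm$ to a fixed bounded set. By \eqref{deficit}, the other geodesics have mass $\mathrm{O}(1/M)$. Thus the measures $(\ev_s)_\sharp\bpi^\eps$ form a tight family for each $s$. As all curves are $R$-Lipschitz, the family $(\bpi^\eps)$ is tight as well. Any limit point as $\eps\downarrow0$ is concentrated on the closed set $\Geo(X)$, joins $\mu$ to $\nu$, and is $W_p$-optimal by \eqref{deficit}.
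\end{proof}

\end{document}
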